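# A short proof of Lipschitz stability for conductivity imaging from power densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal, Bonnetier, Monard and Triki proved that a scalar conductivity $\sigma$ is determined, with Lipschitz stability, by the power densities $\sigma\nabla u_i\cdot\nabla u_j$ of sufficiently many solutions and by data at one point. We give a one-page proof, valid in every dimension. It uses the product rule, the injectivity of one finite-dimensional linear map, and Gronwall's inequality. It needs no moving frames, no elimination formulas and no patching of local reconstructions. We also deduce the planar theorem of the same authors, without their assumption that the two conductivities agree at a point.

## 1. Statement and earlier work

### Setting

Let $m\ge n\ge2$. Let $X\subset\mathbb R^n$ be a bounded domain in which any two points $x,y$ are joined by a polygonal path of length at most $\kappa|x-y|$. Convex domains have this property with $\kappa=1$, and bounded Lipschitz domains have it for some $\kappa$. Norms of vectors and matrices are Euclidean.

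Let $\sigma>0$ be continuous on $X$, and let $u_1,\dots,u_m\in C^1(X)$ be weak solutions of $\nabla\cdot(\sigma\nabla u_i)=0$. Put
$$
S_i=\sqrt\sigma\,\nabla u_i,\qquad S=(S_1,\dots,S_m),\qquad H_{ij}=S_i\cdot S_j .
$$
The matrix $H$ of power densities is the data. For an ordered $n$-tuple $I$ of indices, let $S_I$ be the square matrix with columns $S_i$, $i\in I$. Fix $M,c_0>0$, and call $(\sigma,u)$ *admissible* if
$$
\|H\|_{W^{1,\infty}(X)}\le M,\qquad \max_I|\det S_I(x)|\ge c_0\quad\text{for all }x\in X. \tag{1}
$$
Throughout, $C$ denotes constants depending only on $n,m,M,c_0,\kappa$ and $\operatorname{diam}X$.

**Theorem 1.** *Let $(\sigma,u)$ and $(\tilde\sigma,\tilde u)$ be admissible, and put $\eta=\|H-\tilde H\|_{W^{1,\infty}(X)}$. Then $\log\sigma$, $S$, $\log\tilde\sigma$, $\tilde S$ are Lipschitz on $X$, and so extend to $\overline X$. Let $x_0\in\overline X$ and $I$ satisfy $|\det S_I(x_0)|\ge c_0$, and put*
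$$
\epsilon_0=|\log\sigma(x_0)-\log\tilde\sigma(x_0)|+\sum_{i\in I}|S_i(x_0)-\tilde S_i(x_0)|.
$$
*Then*
$$
\|\log\sigma-\log\tilde\sigma\|_{W^{1,\infty}(X)}+\|S-\tilde S\|_{W^{1,\infty}(X)}\le C(\epsilon_0+\eta). \tag{2}
$$
*In particular, $H=\tilde H$ and $\epsilon_0=0$ imply $\sigma=\tilde\sigma$.*

### Known results

Capdeboscq, Fehrenbach, de Gournay and Kavian [2] gave the first reconstruction formula, for $n=2$.

The main theorem of Bal, Bonnetier, Monard and Triki [1, Theorem 3.4] is the bound (2) on $\log\sigma-\log\tilde\sigma$ for $n=3$ and convex $X$. It assumes a finite open cover $\{\Omega_k\}$ of $X$ and triples $\tau(k)$ such that
$$
\det S_{\tau(k)}\ge c_0\quad\text{and}\quad\det\tilde S_{\tau(k)}\ge c_0\quad\text{on }\Omega_k,
$$
and it takes $x_0\in\overline{\Omega}_{k_0}$ and $I=\tau(k_0)$. These assumptions give the determinant bound in (1), and $\det S_I(x_0)\ge c_0$ by continuity. Thus Theorem 1 contains that theorem. The planar theorem [1, Theorem 3.2] is deduced in Section 4.

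Monard and Bal [3, Theorem 2.3] extended the result to all dimensions and to the data $\sigma^{2\alpha}\nabla u_i\cdot\nabla u_j$, under the same covering hypothesis. Their argument, which reappears in [4, §3.1], is the simplest earlier proof that I know. Like the proof in [1], it has three stages.

1. Choose $n$ of the $S_i$ as a local frame and derive a formula for $\nabla\log\sigma$ in that frame. This uses orthonormalization, cross products and Liouville's formula in [1], and the Hodge star and the dual frame in [3, 4].
2. Derive formulas for all derivatives of the frame. This uses vector identities in [1], and Lie brackets and Koszul's formula in [3, 4].
3. Apply Gronwall's inequality on each set of the cover, and carry the estimate from one frame to the next.

Monard and Rim [5] rewrite the three-dimensional frame equations with quaternions. They also avoid explicit patching in an algorithm for anisotropic conductivities, which needs additional solutions and a further rank condition.

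### What is new

The contribution is the proof. We treat $\nabla\log\sigma$ and the Hessians of all $m$ solutions as a single unknown in a linear algebraic system. For stability, this system does not have to be solved. It is enough that its kernel is trivial, and this can be checked at one point with the gradients normalized to the standard basis. That check replaces stages 1 and 2. Since the system involves no choice of frame, the cover and the changes of frame in stage 3 disappear too.

The statement improves slightly as a result. The constant does not depend on a cover, the two families need not share their independent $n$-tuples, and $X$ need not be convex.

The unknowns $S_i$, and the idea of integrating a first-order system for them, come from [1, 2]. Bal [6] studies the problem as a redundant system for $(\sigma,u)$, by linearization and elliptic theory. The index permutation in Lemma 2 is the classical argument for uniqueness of the Levi-Civita connection.

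Beyond calculus, we use one textbook fact [9, Theorem 8.8]: if $\sigma>0$ is locally Lipschitz, then $H^1_{\rm loc}$ weak solutions of $\nabla\cdot(\sigma\nabla u)=0$ belong to $H^2_{\rm loc}$.

## 2. The proof

Let $s=(s_1,\dots,s_m)\in(\mathbb R^n)^m$. For $a\in\mathbb R^n$ and symmetric $n\times n$ matrices $A_1,\dots,A_m$, define
$$
L_s(a,A_1,\dots,A_m)=\Big(\big[(s_i\cdot s_j)\,a+A_is_j+A_js_i\big]_{i,j},\ \big[a\cdot s_i+\operatorname{tr}A_i\big]_i\Big).
$$

**Lemma 2.** *If $s_1,\dots,s_m$ span $\mathbb R^n$, then the linear map $L_s$ is injective.*

*Proof.* Suppose $L_s(a,A_1,\dots,A_m)=0$, and let $W$ be the linear span of the pairs $(s_i,A_i)$. By linearity in each pair, all $(v,B),(v',B')\in W$ satisfy
$$
(v\cdot v')\,a+Bv'+B'v=0,\qquad a\cdot v+\operatorname{tr}B=0. \tag{3}
$$
Since the $s_i$ span, $W$ contains a pair $(e_p,B_p)$ for each standard basis vector $e_p$. Write $b_{pqr}=(B_p)_{qr}$, so that $b_{pqr}=b_{prq}$. For these pairs, (3) reads
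$$
\delta_{pq}a_r+b_{pqr}+b_{qpr}=0,\qquad a_p+\sum_qb_{pqq}=0 .
$$
In the first equation, set $r=q$, sum over $q$, and subtract the second equation. This gives $\sum_qb_{qqp}=0$ for every $p$. Setting instead $p=q$ and summing gives $na_r=-2\sum_qb_{qqr}=0$.

So $a=0$, and $b$ is skew in its first two indices. Hence
$$
b_{pqr}=-b_{qpr}=-b_{qrp}=b_{rqp}=b_{rpq}=-b_{prq}=-b_{pqr},
$$
and every $B_p$ vanishes. Finally, (3) for the pairs $(s_i,A_i)$ and $(e_p,0)$ gives $A_ie_p=0$ for all $i,p$. ∎

*Proof of Theorem 1.* We use that $\sigma$ and $\tilde\sigma$ are locally Lipschitz, so that $u_i,\tilde u_i\in H^2_{\rm loc}$. The earlier proofs take the differentiability of $\sigma$ for granted. Lemma 3 below shows that what we need follows from (1).

**Step 1: differentiate.** Put
$$
a=\nabla\log\sigma,\qquad A_i=\sqrt\sigma\,\nabla^2u_i,\qquad \xi=(a,A_1,\dots,A_m),
$$
where $\nabla^2$ is the Hessian. Apply the product rule to $H_{ij}=\sigma\nabla u_i\cdot\nabla u_j$, to $\nabla\cdot(\sigma\nabla u_i)=0$, and to $S_i=\sqrt\sigma\,\nabla u_i$. Almost everywhere,
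$$
L_S\,\xi=(\nabla H,0),\qquad \nabla S_i=\tfrac12S_i\,a^T+A_i. \tag{4}
$$
Both $S$ and $\tilde S$ take values in the compact set
$$
K=\{s:\ \max_i|s_i|^2\le M,\ \max_I|\det s_I|\ge c_0\}.
$$
By Lemma 2, the continuous function $|L_s\zeta|$ has a positive minimum over $s\in K$, $|\zeta|=1$. Also, $L_s$ is polynomial in $s$. Therefore, for all $\zeta$ and all $s,\tilde s\in K$,
$$
|\zeta|\le C|L_s\zeta|,\qquad \|L_s-L_{\tilde s}\|\le C|s-\tilde s|. \tag{5}
$$
By (4) and (5), $|\xi|,|\tilde\xi|\le C$. So $\log\sigma$, $S$, $\log\tilde\sigma$, $\tilde S$ have bounded gradients and are Lipschitz on $X$.

**Step 2: subtract.** By (4),
$$
L_S(\xi-\tilde\xi)=(\nabla H-\nabla\tilde H,\,0)+(L_{\tilde S}-L_S)\tilde\xi ,
$$
so (5) gives $|\xi-\tilde\xi|\le C(\eta+|S-\tilde S|)$. Let $w=(\log\sigma-\log\tilde\sigma,\ S-\tilde S)$. By the definition of $a$ and the second identity in (4),
$$
|\nabla w|\le C(\eta+|w|)\quad\text{a.e. in }X. \tag{6}
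$$

**Step 3: integrate.** By (6), the Lipschitz constant of $w$ on any ball $B\subset X$ is at most $C(\eta+\sup_B|w|)$. Shrinking the balls, we see that $f=\eta+|w|$ satisfies $|f'|\le Cf$ a.e. along every unit-speed polygonal path in $X$. Gronwall's inequality gives $f(x)\le e^{C\kappa\operatorname{diam}X}f(y)$ for all $x,y\in X$. Let $y\to x_0$ and use (6) again:
$$
\|w\|_{W^{1,\infty}(X)}\le C(\eta+|w(x_0)|).
$$
Finally, for $i\in I$ and any $j$,
$$
S_i\cdot(S_j-\tilde S_j)=H_{ij}-\tilde H_{ij}-(S_i-\tilde S_i)\cdot\tilde S_j .
$$
At $x_0$ the right side is at most $C(\eta+\epsilon_0)$ in absolute value, and $|S_I(x_0)^{-1}|\le C$ by Cramer's rule. Hence $|w(x_0)|\le C(\eta+\epsilon_0)$, which proves (2). ∎

## 3. The regularity of $\sigma$ is automatic

A reader who assumes that $\sigma$ is locally Lipschitz can skip this section. It uses the known fact that a conductivity becomes divergence-free in its own harmonic coordinates (see, for example, [8]). We include the computation.

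**Lemma 3.** *If $(\sigma,u)$ is admissible, then $\sigma$ is locally Lipschitz.*

*Proof.* Fix a point of $X$. After renumbering, $U=(u_1,\dots,u_n)$ is a $C^1$ diffeomorphism from a neighbourhood of that point onto a ball $B$. Regard $G=(H_{ij})_{i,j\le n}$ and $\rho=|\det\nabla U|^{-1}$ as functions of $y=U(x)$. Then $\rho$ is continuous and positive, and $G$ and $G^{-1}$ are locally Lipschitz.

Test the equation for $u_i$ with $\varphi\circ U$ and change variables. This gives
$$
\int_B\rho\sum_jG_{ij}\,\partial_j\varphi\,dy=0
$$
for every Lipschitz $\varphi$ with compact support in $B$. Take $\varphi=(G^{-1})_{ki}\psi$ with $\psi\in C_c^\infty(B)$, and sum over $i$. In the sense of distributions,
$$
\partial_k\rho=\rho\sum_{i,j}G_{ij}\,\partial_j(G^{-1})_{ki}\in L^\infty_{\rm loc}(B).
$$
So $\rho$ is locally Lipschitz, and so is $\sigma=(\rho^2\det G)^{1/n}$. ∎

## 4. Equal boundary values and the planar theorem

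When the two families have the same Dirichlet data and orientation, the term $\epsilon_0$ can be removed. Call $t$ a *tangent direction* at $x_0\in\partial X$ if
$$
t=\lim_{k\to\infty}\frac{z_k-x_0}{|z_k-x_0|}
$$
for some $z_k\in\partial X\setminus\{x_0\}$ tending to $x_0$.

**Corollary 4.** *In Theorem 1, suppose that $x_0\in\partial X$ has $n-1$ linearly independent tangent directions. Suppose also that $u_i=\tilde u_i$ on $\partial X$ near $x_0$ for $i\in I$, and that $\det S_I(x_0)\ge c_0$ and $\det\tilde S_I(x_0)\ge c_0$. Then $\epsilon_0\le C\eta$, and hence*
$$
\|\log\sigma-\log\tilde\sigma\|_{W^{1,\infty}(X)}\le C\|H-\tilde H\|_{W^{1,\infty}(X)}. \tag{7}
$$

*Proof.* By Theorem 1, $\nabla u_i=\sigma^{-1/2}S_i$ is Lipschitz on $X$. Integrating along the paths of Section 1 and passing to the closure gives
$$
u_i(z)=u_i(x_0)+\nabla u_i(x_0)\cdot(z-x_0)+O(|z-x_0|^2),\qquad z\in\overline X,
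$$
and likewise for $\tilde u_i$. So for $i\in I$, the functions $u_i$ and $\tilde u_i$ have the same derivative at $x_0$ in every tangent direction. Rotate the coordinates so that the given directions span $e_n^\perp$. From now on, everything is evaluated at $x_0$.

Let $V=S_I^T$, with columns $v_k=\sqrt\sigma\,(\partial_ku_i)_{i\in I}$, and let $G=VV^T=(H_{ij})_{i,j\in I}$. Define $\tilde V,\tilde G$ in the same way. These four matrices and their inverses are bounded by $C$, and $|G-\tilde G|\le\eta$. With $r=\sqrt{\tilde\sigma/\sigma}$, we have $\tilde v_k=rv_k$ for $k<n$.

Both $V^TG^{-1}V$ and $\tilde V^T\tilde G^{-1}\tilde V$ are the identity matrix. Their first diagonal entries give
$$
|r^{-2}-1|=|v_1\cdot(\tilde G^{-1}-G^{-1})v_1|\le C\eta .
$$
By symmetry, $|r^2-1|\le C\eta$. Hence $|\log\sigma-\log\tilde\sigma|\le C\eta$, and $|v_k-\tilde v_k|\le C\eta$ for $k<n$.

Since $\det V>0$,
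$$
V=GV^{-T}=(\det G)^{-1/2}\,G\operatorname{cof}V,
$$
and the same holds for $\tilde V$. The last column of the cofactor matrix $\operatorname{cof}V$ is a polynomial in $v_1,\dots,v_{n-1}$. So $|v_n-\tilde v_n|\le C\eta$ as well, and $\epsilon_0\le C\eta$. ∎

The planar theorem [1, Theorem 3.2] asserts (7) for $n=m=2$. It assumes equal Dirichlet data, $\det S,\det\tilde S\ge c_0$ on $X$, and $\sigma=\tilde\sigma$ at one point. Its proof integrates along segments in $X$; our hypothesis on $X$ covers all bounded convex or Lipschitz domains.

The boundary of a bounded planar domain is compact and infinite. It therefore has a non-isolated point, and such a point has a tangent direction. So Corollary 4 proves the planar theorem, and shows that the assumption $\sigma=\tilde\sigma$ at one point is unnecessary. For related boundary determination from one solution, using Neumann data as well, see [7].

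## 5. Remarks

**Reconstruction.** The proof is constructive. By Lemma 2 and (4),
$$
(a,A_1,\dots,A_m)=(L_S^*L_S)^{-1}L_S^*(\nabla H,0),\qquad \nabla\log\sigma=a,\qquad\nabla S_i=\tfrac12S_ia^T+A_i .
$$
This is a closed first-order system for $(\log\sigma,S)$, valid almost everywhere in $X$. Its right side is linear in $\nabla H$ and rational in $S$, with no singularity where $S$ has rank $n$. On a convex domain, integrating it along almost every ray from $x_0$ recovers $\sigma$. The initial vectors $S_j(x_0)$ with $j\notin I$ are found from $S_I^TS_j=(H_{ij})_{i\in I}$.

**Other exponents.** For locally Lipschitz conductivities, the same proof gives [3, Theorem 2.3], where $S_i=\sigma^\alpha\nabla u_i$ and $(n-2)\alpha+1\ne0$. Take $A_i=\sigma^\alpha\nabla^2u_i$, replace $(s_i\cdot s_j)a$ by $2\alpha(s_i\cdot s_j)a$ in $L_s$, and replace $\frac12$ by $\alpha$ in (4). The two sums in Lemma 2 give $\sum_qb_{qqp}=(1-2\alpha)a_p$ and then $((n-2)\alpha+1)a=0$. The rest of Section 2 is unchanged.

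**The rank hypothesis.** As in the stability theorems of [1, 3], the determinant bound is a hypothesis. The existence of boundary values that achieve it is a separate result [1, Lemma 3.3], which is neither used nor reproved here.
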